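\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The extreme Kauffman polynomial and\\ knots with no extreme Khovanov cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kauffman--Murasugi--Thistlethwaite bound on the degree of the Jones polynomial holds monomial by monomial in the two-variable Kauffman polynomial, and that the extreme terms count the total dominating sets of the Lando graph. As a consequence, the extreme degrees of the Khovanov cohomology of a knot need not be attained by any of its diagrams. This answers a question of Gonz\'alez-Meneses, Manch\'on and Silvero about the knot $10_{132}$. The discrepancy is unbounded among $H$-thin hyperbolic knots, and it grows linearly whenever a link is twisted along five or more parallel, coherently oriented strands.
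\end{abstract}

\section{Introduction}

The Khovanov cohomology of a link (\cite{Kh}) can be computed from any diagram $D$, and the diagram confines it to an interval of quantum degrees $j_{\min}(D)\le j\le j_{\max}(D)$. For the Jones polynomial this is the bound with which Kauffman, Murasugi and Thistlethwaite proved that reduced alternating diagrams are minimal (\cite{K1}, \cite{Mu}, \cite{T1}). Bae and Morton \cite{BM} computed the coefficient in degree $j_{\min}(D)$ from the Lando graph $G_D$. Gonz\'alez-Meneses, Manch\'on and Silvero \cite{GMS} then identified the whole cohomology in that degree with the cohomology of the independence complex of $G_D$.

This describes the lowest non-trivial Khovanov groups of a link only if there is a diagram for which $j_{\min}(D)$ is the true lowest degree. Does such a diagram always exist? The question is raised, at the upper end, for the knot $10_{132}$ in \cite[Section 6]{GMS}. A negative answer needs a bound on $j_{\min}(D)$ which holds for all the diagrams of a link and can beat Khovanov cohomology itself.

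We find such a bound in the Kauffman polynomial $F_L(a,z)$. Theorem~\ref{main} implies that every monomial $a^rz^s$ of $F_L$ and every diagram $D$ of $L$ satisfy
$$
j_{\min}(D)\le-\frac{3r+s}{2}-1,\qquad j_{\max}(D)\ge\frac{s-3r}{2}+1 .
$$
The classical inequalities concern only what survives when $F_L$ is specialized to the Jones polynomial. Theorem~\ref{main} also determines the monomials that give equality. They form a polynomial $E_{G_D}(x)$ which counts total dominating sets of $G_D$, and whose value at $x=-1$ is the coefficient of Bae and Morton.

It follows that $10_{132}$ has no diagram of the kind asked for (Theorem~\ref{ten}), and that this behaviour is widespread. A certain graph with sixteen vertices rules out such a diagram for every link in which it occurs as a Lando graph (Theorem~\ref{octagons}). There are hyperbolic knots with the Khovanov cohomology of the alternating knot $4_1\#4_1$ whose diagrams all miss both extreme degrees by as much as we like (Theorem~\ref{thin}). Finally, if we add full twists along five or more coherent strands of \emph{any} link, then the best diagram misses the extreme degree by an amount growing linearly with the number of twists (Theorem~\ref{twist}).

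Thistlethwaite obtained a different bound, $|r|+s\le c$, for the unnormalized Kauffman polynomial of a diagram with $c$ crossings, and related its extreme terms to adequacy (\cite{T2}, \cite{T3}). Our proof expands the polynomial over $4$-valent plane graphs, an idea due to Kauffman and Vogel \cite{KV}. The independence complexes of Lando graphs have been studied by Przytycki and Silvero \cite{PS1}. In \cite{PS2} they introduced Khovanov adequate diagrams and gave criteria for a link to have one among closed braids with at most four strands. Our obstructions apply to arbitrary diagrams.

The plan is the following. Section~\ref{prelim} fixes conventions and Section~\ref{lando} defines the polynomial $E_G$. In Section~\ref{plane} we find the leading term of the Kauffman polynomial of a plane graph, and in Section~\ref{key} we deduce Theorem~\ref{main}. Section~\ref{knots} contains the examples, and Section~\ref{families} deals with twisting.

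\section{Khovanov cohomology and the Kauffman polynomial}\label{prelim}

Let $D$ be a diagram of an oriented link $L$, with $p$ positive and $n$ negative crossings, and put $c=p+n$ and $w=p-n$. A state $s$ chooses the $A$ or the $B$-smoothing at each crossing, producing a family $sD$ of $|s|$ circles with one chord for each crossing. The two constant states are $s_A$ and $s_B$.

We use integer coefficients and the gradings of \cite{GMS}. The Khovanov complex is generated by states enhanced with a sign on each circle. Let $\sigma$ be the number of $A$-smoothings minus the number of $B$-smoothings, and let $\tau$ be the sum of the signs. The quantum degree $j$ is given by
\begin{equation}\label{grading}
2j-3w=2\tau-\sigma .
\end{equation}
It has the parity of the number of components of $L$, and its extreme values are
$$
j_{\min}(D)=\frac{3w-c}{2}-|s_A|,\qquad j_{\max}(D)=\frac{3w+c}{2}+|s_B| .
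$$
Let $\underline j(L)$ and $\overline j(L)$ be the least and the greatest $j$ with $H^{*,j}(L)\ne0$. Define the \emph{defects} of $L$ by
$$
d_-(L)=\underline j(L)-\max_D j_{\min}(D),\qquad d_+(L)=\min_D j_{\max}(D)-\overline j(L),
$$
where $D$ runs over all diagrams of $L$. They are even non-negative integers, interchanged by taking the mirror image. Thus $d_-(L)>0$ means that the extreme Khovanov cohomology $H^{*,j_{\min}(D)}(D)$ vanishes for every diagram $D$ of $L$.

The polynomial $\Lambda_D\in\mathbb Z[a^{\pm1},z^{\pm1}]$ of \cite{K2} is the regular isotopy invariant of unoriented diagrams which is $1$ on a round circle, is multiplied by $a$ or $a^{-1}$ when a positive or negative curl is added, and satisfies
\begin{equation}\label{skein}
\Lambda_D+\Lambda_{D'}=z(\Lambda_{D_A}+\Lambda_{D_B}).
\end{equation}
Here $D'$, $D_A$ and $D_B$ are obtained by switching or smoothing one crossing. A curl is positive when its $A$-smoothing splits off a circle. The polynomial $\Lambda$ is multiplicative under connected sum, and also under disjoint union up to a factor
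$$
\delta=(a+a^{-1})z^{-1}-1 .
$$
The Kauffman polynomial is $F_L=a^{-w}\Lambda_D$, and taking the mirror image replaces $a$ with $a^{-1}$. The Kauffman bracket of $D$ is $\Lambda_D(-A^3,A+A^{-1})$, and the Jones polynomial is $V_L(t)=F_L(-t^{-3/4},t^{1/4}+t^{-1/4})$.

We will work with the variables $z$ and
$$
x=az^{-3}.
$$
The \emph{degree} of a Laurent polynomial will mean its degree in $z$ with $x$ fixed, so that $a^rz^s$ has degree $3r+s$. Putting $\varepsilon=(az)^{-1}$ we have
\begin{equation}\label{sizes}
\varepsilon=x^{-1}z^{-4},\qquad \delta=xz^2-1+\varepsilon .
\end{equation}
Finally, letting $a^rz^s$ run over the monomials of $F_L$, define the link invariants
$$
\kappa_-(L)=\min\Big(-\frac{3r+s}{2}\Big)-1,\qquad \kappa_+(L)=\max\Big(\frac{s-3r}{2}\Big)+1 .
$$

\section{The Lando graph and its polynomial}\label{lando}

A chord of $s_AD$ is admissible when it joins a circle to itself. The Lando graph $G_D$ has the admissible chords as vertices, two of them being adjacent when their ends alternate along one circle. Let $X_G$ denote the simplicial complex of independent sets of a graph $G$. By \cite[Theorem 4]{GMS},
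\begin{equation}\label{gms}
H^{i,j_{\min}(D)}(D)\cong\widetilde H^{i-1+n}(X_{G_D}).
\end{equation}

For a set $S$ of vertices of $G$, let $k(S)$ be the number of components of the induced subgraph $G[S]$, and let $k_2(S)$ be the number of those having at least two vertices. The set $S$ is \emph{total dominating} if every vertex of $G$, including those in $S$, has a neighbour in $S$. Define
$$
E_G(x)=\sum_{C\text{ total dominating}}(-1)^{|C|}x^{k(C)} .
$$
For the empty graph $E_G=1$.

\begin{proposition}\label{two}
We have $E_G(x)=\sum_S(-1)^{|S|}(1+x)^{k_2(S)}$, where $S$ runs over all sets of vertices of $G$. In particular, $E_G(-1)$ is the sum of $(-1)^{|S|}$ over the independent sets $S$.
\end{proposition}

\begin{proof}
Write $(1+x)^{k_2(S)}=\sum_Cx^{k(C)}$, where $C$ runs over the unions of components of $G[S]$ having at least two vertices each. Fix $C$ such that $G[C]$ has no isolated vertex. The sets $S$ that give rise to it are the sets $C\cup R$, with $R$ an arbitrary set of vertices neither in $C$ nor adjacent to $C$. The sum of $(-1)^{|R|}$ is zero unless there are no such vertices, that is, unless $C$ is total dominating.
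\end{proof}

\begin{example}\label{cycles}
In a hexagon or an octagon, a set is total dominating when its complement contains no two vertices at distance two. Sorting by the size of the complement, for the hexagon we get
$$
E=x-6x+(6x+3x^2)=x+3x^2,
$$
and for the octagon
$$
E=x-8x+(8x+12x^2)-16x^2+4x^2=x .
$$
\end{example}

\section{The Kauffman polynomial of a plane graph}\label{plane}

A \emph{marked graph} is a $4$-valent graph $\Gamma$ in the sphere, possibly including circles without vertices, with one of the two smoothings chosen at each vertex. Replace every vertex by
\begin{equation}\label{vertex}
z^{-1}\,(\text{crossing})-(\text{marked smoothing}),
\end{equation}
using the crossing whose $A$-smoothing is the marked one. Expanding and applying $\Lambda$, we get a Laurent polynomial $[\Gamma]$. This is a variant of the graph polynomial of \cite{KV}. It inherits from $\Lambda$ the rules for connected sums and disjoint unions.

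To state local relations we use braid notation. On parallel strands, let $1$ be the identity tangle and $e_i$ the cup--cap on strands $i$ and $i+1$. Let $v_i$ be a vertex between these two strands, marked with the identity smoothing.

\begin{proposition}\label{relations}
The following rules hold for $[\Gamma]$.
\begin{enumerate}
\item Changing the marking at one vertex changes the sign.
\item Removing a curl at a vertex produces a factor $1-\varepsilon$ if the marked smoothing splits off a circle, and $\varepsilon-1$ otherwise.
\item $v_1^2=-v_1-z^{-2}+\varepsilon e_1$.
\item $v_1v_2v_1-v_2v_1v_2=\varepsilon(e_2-e_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first rule is \eqref{skein}. The factors in the second are $az^{-1}-\delta$ and $a^{-1}z^{-1}-1$. By \eqref{vertex} and \eqref{skein}, the braid generators are $\sigma_i=z(1+v_i)$ and $\sigma_i^{-1}=z(e_i-v_i)$. Since $v_ie_i=(\varepsilon-1)e_i$, the identity $\sigma_1\sigma_1^{-1}=1$ gives the third rule. The identity $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ reduces to
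$$
v_1+v_1^2+v_1v_2v_1=v_2+v_2^2+v_2v_1v_2 ,
$$
and the third rule turns this into the fourth.
\end{proof}

Let $H$ be a connected graph in the sphere, with loops and multiple edges allowed. Its medial graph is $4$-valent and has one vertex on each edge of $H$. Mark that vertex with the smoothing that corresponds to deleting the edge, and let $P(H)$ be the value of the resulting marked graph. The dual graph $H^*$ has the same medial graph with all markings changed. Hence
\begin{equation}\label{dual}
P(H^*)=(-1)^{|H|}P(H),
\end{equation}
where $|H|$ is the number of edges.

Recall that two edges are in the same block of $H$ when they are equal or lie on a common cycle. Let $b(H)$ be the number of blocks with at least two edges, and let $\nu(H)$ be the first Betti number. We write $f\equiv g$ when $f-g$ is zero or has negative degree.

\begin{theorem}\label{blocks}
For every connected plane graph $H$,
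$$
P(H)\equiv(-1)^{\nu(H)}(1+x)^{b(H)} .
$$
\end{theorem}

\begin{proof}
We use induction on $|H|$. The case $|H|=0$ is trivial, and the case $|H|=1$ is the second rule of Proposition~\ref{relations}. If $H$ has more than one block, some simple closed curve meets $H$ in a single vertex and has edges on both sides. The medial graph is then a connected sum, and both sides of the formula are multiplicative.

So let $H$ consist of a single block, with $|H|\ge2$. We must show that $P(H)\equiv(-1)^{\nu(H)}(1+x)$. The graph $H^*$ is also a single block, and $\nu(H)+\nu(H^*)=|H|$. By \eqref{dual}, the assertions for $H$ and $H^*$ are equivalent. Note that $H$ has no vertex or face of degree one.

Suppose first that $H$ has a vertex or a face of degree two. By duality we may assume that two edges $e,e'$ bound a face, and we apply the third rule there. If $H$ has no other edge, then by \eqref{sizes}
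$$
P(H)=-(1-\varepsilon)-z^{-2}\delta+\varepsilon\equiv-(1+x),
$$
as required. Otherwise $H-e$ is a single block with at least two edges, so $H-e-e'$ is connected, and
$$
P(H)=-P(H-e)-z^{-2}P(H-e-e')+\varepsilon P((H-e)/e').
$$
By induction the three values of $P$ on the right have degree zero. Hence $P(H)\equiv-P(H-e)$, and we conclude because $\nu(H-e)=\nu(H)-1$.

Suppose now that all vertices and faces have degree at least three. We use the lemma of Steinitz (see \cite{KV}): a connected $4$-valent plane graph with at least one vertex can be changed, by shadows of third Reidemeister moves, into one having a face with at most two sides. On $H$, such a move exchanges a triangular face with a vertex of degree three. Choose a shortest sequence of these moves producing a vertex or a face of degree at most two, and argue by a second induction on its length.

By duality we may assume that the first move replaces the three edges of a triangular face $\Delta$ with a new vertex joined to the three corners. Call the result $H'$. The corners are distinct, because $H$ is a single block.

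We claim that the graph $H-\Delta$, obtained by deleting the three edges, is connected. Each of its components contains a corner. If there were several, one of them would contain exactly one corner $u$. As $u$ has degree at least three, that component would contain an edge, and $u$ would be a cut vertex of $H$. This proves the claim. It follows that the new vertex is not a cut vertex of $H'$. No old vertex is one either, because after its removal the remaining corners are still joined through the new vertex. So $H'$ is a single block, with $|H'|=|H|$ and $\nu(H')=\nu(H)-1$.

Apply the fourth rule at $\Delta$. The two copies of $v_1$ in $v_1v_2v_1$ are marked with the deletion smoothing, and $v_2$ with the other one. Thus this term is $-P(H)$. In $v_2v_1v_2$ two markings have to be changed, so that term is $P(H')$. The tangle $e_2$ deletes the triangle and $e_1$ contracts it to a point. Therefore
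$$
P(H)+P(H')=\varepsilon\big(P(H/\Delta)-P(H-\Delta)\big).
$$
Both graphs on the right are connected and have fewer edges. Hence $P(H)\equiv-P(H')$, and the assertion for $H$ follows from the one for $H'$.
\end{proof}

\section{The Lando graph and the extreme Kauffman polynomial}\label{key}

For a set $S$ of crossings of $D$, let $\Gamma_S$ be the marked graph obtained from $s_AD$ by contracting each chord in $S$ to a vertex and erasing the other chords. Every vertex is marked with the $A$-smoothing. By \eqref{vertex},
\begin{equation}\label{expansion}
\Lambda_D=z^c\sum_S[\Gamma_S].
\end{equation}

\begin{proposition}\label{onecircle}
Let $\Gamma$ be the marked graph obtained in this way from one circle and a set $S$ of admissible chords on it. Then $[\Gamma]\equiv(-1)^{|S|}(1+x)^{k_2(S)}$.
\end{proposition}

\begin{proof}
Let $T\subseteq S$ be the set of chords inside the circle. Then $\Gamma$ is the medial graph of a graph $H$ whose vertices are the regions into which $T$ divides the disc. A chord in $T$ gives an edge between the regions on its two sides, and these edges form a spanning tree. An outer chord gives an edge between the regions containing its ends. The marking of $\Gamma$ differs from the deletion marking exactly on $T$, and $\nu(H)=|S|-|T|$. By Theorem~\ref{blocks},
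$$
[\Gamma]=(-1)^{|T|}P(H)\equiv(-1)^{|S|}(1+x)^{b(H)} .
$$

It remains to see that the blocks of $H$ are the components of $G_D[S]$. The fundamental cycle of an outer chord $f$ with respect to $T$ consists of $f$ and the inner chords separating its ends. These are exactly its neighbours in $G_D[S]$. Every edge of $G_D[S]$ joins an inner chord to an outer one, so each component of $G_D[S]$ lies in one block.

Conversely, a cycle of $H$ is a sum modulo $2$ of fundamental cycles. Its intersection with a component of $G_D[S]$ is again such a sum, so it has even degree at every vertex. This intersection is therefore empty or the whole cycle.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $D$ be a link diagram with $c$ crossings. Every monomial $a^rz^s$ of $\Lambda_D$ satisfies
$$
3r+s\le c+2|s_A|-2,
$$
and the sum of the terms for which equality holds is
$$
a^{|s_A|-1}z^{c-|s_A|+1}\,E_{G_D}(az^{-3}).
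$$
Consequently, if $D$ represents the oriented link $L$, then
$$
j_{\min}(D)\le\kappa_-(L)\qquad\text{and}\qquad j_{\max}(D)\ge\kappa_+(L),
$$
and $j_{\min}(D)=\kappa_-(L)$ if and only if $E_{G_D}\ne0$.
\end{theorem}

\begin{proof}
A connected marked graph is a medial graph up to changes of marking, so its value has degree zero by Theorem~\ref{blocks}. If $\Gamma_S$ has $l$ components, $[\Gamma_S]$ is $\delta^{l-1}$ times the product of their values, and has degree $2l-2$.

Now $l\le|s_A|$, with equality exactly when all the chords in $S$ are admissible. In that case Proposition~\ref{onecircle}, applied to each circle, shows that the leading term of $[\Gamma_S]$ is
$$
(xz^2)^{|s_A|-1}(-1)^{|S|}(1+x)^{k_2(S)} .
$$
Since $xz^2=az^{-1}$, the first two assertions follow from \eqref{expansion} and Proposition~\ref{two}.

Multiplying by $a^{-w}$, we see that $F_L$ has degree at most
$$
c+2|s_A|-2-3w=-2j_{\min}(D)-2,
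$$
with equality if and only if $E_{G_D}\ne0$. This is the statement about $\kappa_-$. The one about $\kappa_+$ follows by taking mirror images.
\end{proof}

The substitution $a=-A^3$, $z=A+A^{-1}$ sends $x$ to $-1$ up to lower powers of $A$. Under it, Theorem~\ref{main} becomes the classical bound on the Kauffman bracket together with the formula of Bae and Morton.

\begin{example}
The diagram in \cite[Example 1]{GMS} has six crossings, $|s_A|=1$, and a hexagon as Lando graph. By Example~\ref{cycles}, the extreme part of $\Lambda_D$ is $z^6(x+3x^2)=az^3+3a^2$. In the Kauffman bracket these two terms combine into $2A^6$, in agreement with the rank two of the extreme Khovanov cohomology.
\end{example}

The Turaev genus of a connected diagram is $g_T(D)=\frac12(c+2-|s_A|-|s_B|)$. The next statement refines Turaev's inequality $\operatorname{span}V_L\le c-g_T(D)$ from \cite{Tu}.

\begin{corollary}
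For every connected diagram $D$ of $L$,
$$
\operatorname{span}V_L\le\frac{\kappa_+(L)-\kappa_-(L)}{2}-1\le c-g_T(D).
$$
\end{corollary}

\begin{proof}
A monomial $a^rz^s$ contributes to $V_L$ powers of $t$ with exponents between $(-3r-s)/4$ and $(s-3r)/4$. This gives the first inequality. The second follows from Theorem~\ref{main}, because $j_{\max}(D)-j_{\min}(D)=2c+2-2g_T(D)$.
\end{proof}

A monomial detected at one end by one diagram also restricts the \emph{other} end of all the remaining diagrams.

\begin{corollary}\label{positive}
Suppose that $L$ has a positive diagram with $c$ crossings and $o$ Seifert circles. Then every diagram $D'$ of $L$ satisfies $j_{\max}(D')\ge2(c-o)+3$.
\end{corollary}

\begin{proof}
In a positive diagram $s_A$ is the Seifert state, so the Lando graph is empty. By Theorem~\ref{main}, $F_L$ contains the monomial $(a^{-1}z)^{c-o+1}$. Hence $\kappa_+(L)\ge2(c-o+1)+1$.
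\end{proof}

\section{Knots with no extreme Khovanov cohomology}\label{knots}

We begin with the question in \cite[Section 6]{GMS}. As recorded there, the knot $10_{132}$ of \cite{Atlas} has $\overline j=-1$, while its tabulated diagram has $j_{\max}=1$.

\begin{theorem}\label{ten}
Every diagram of $10_{132}$ has $j_{\max}\ge1$. Hence $d_+(10_{132})=2$.
\end{theorem}

\begin{proof}
The Kauffman polynomial of this knot is (\cite{Atlas})
\begin{align*}
&-az-a^2z^2+a^3(z^7-6z^5+9z^3-4z)+a^4(z^8-6z^6+10z^4-7z^2+3)\\
&+a^5(2z^7-12z^5+19z^3-8z)+a^6(z^8-6z^6+10z^4-6z^2+2)\\
&+a^7(z^7-6z^5+10z^3-5z).
\end{align*}
The monomial $az$ gives $\kappa_+\ge0$. By Theorem~\ref{main} every diagram has $j_{\max}\ge0$, and for a knot $j_{\max}$ is odd.
\end{proof}

The terms $-az$ and $a^3z^7$ cancel at leading order in the Jones polynomial $t^{-2}+t^{-4}-t^{-5}+t^{-6}-t^{-7}$, which is why the classical bound misses them.

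The next result needs no tables. It shows that the Lando graph of a single diagram can force the extreme cohomology of all diagrams to vanish.

\begin{theorem}\label{octagons}
Let $G$ consist of two disjoint octagons and an edge joining a vertex of one to a vertex of the other.
\begin{enumerate}
\item If a link $L$ has a diagram $D$ with $G_D=G$, then $D$ maximizes $j_{\min}$ among the diagrams of $L$, and $d_-(L)\ge2$.
\item There are knots $K$ with such a diagram. The connected sum of $l$ copies of $K$ has $d_-\ge2l$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{gms} and Theorem~\ref{main}, for the first part it suffices to show that $X_G$ is contractible and $E_G\ne0$. Let $u,u'$ be the ends of the joining edge.

The link of $u$ in $X_G$ and the deletion of $u$ from $X_G$ are both independence complexes of graphs having a path with seven vertices as a component. The independence complex of that path is contractible (\cite{Ko}), and disjoint unions of graphs give joins. So the link and the deletion are contractible, and therefore so is $X_G$.

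To study $E_G$, let $p_1,\dots,p_7$ be the path obtained by removing $u$ from its octagon. A total dominating set $Y$ of this path contains $p_2$, $p_6$, and at least one of $p_3,p_5$. If $p_3\in Y$, we may add or remove $p_1$ without changing $k(Y)$. If $p_3\notin Y$, we may do the same with $p_7$. Hence the sum of $(-1)^{|Y|}x^{k(Y)}$ over all these sets is zero. Those avoiding $p_1$ and $p_7$ are $\{p_2,p_3,p_5,p_6\}$ and $\{p_2,\dots,p_6\}$, which contribute $x^2-x$. So those containing a neighbour of $u$ contribute $x-x^2$.

Now sort the total dominating sets of $G$ by their intersection with $\{u,u'\}$. Those containing neither vertex contribute $(x-x^2)^2$. Those containing $u'$ but not $u$ meet the path $p_1,\dots,p_7$ in an arbitrary total dominating set of it, so they contribute zero. The same holds with $u$ and $u'$ exchanged. For those containing both, the choices in the two octagons are independent, and they contribute $x\,\alpha(x)^2$ for some polynomial $\alpha$. The factor $x$ accounts for the component of $u$ and $u'$. Thus
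$$
E_G=(x-x^2)^2+x\,\alpha(x)^2 .
$$
The first summand vanishes to order two at $x=0$. The second is zero or vanishes to odd order. Hence $E_G\ne0$.

For the second part, cycles and single edges are intersection graphs of chords in a circle. This property is preserved by identifying a vertex of one graph with a vertex of another: the cyclic words $uW_1uW_2$ and $uW_1'uW_2'$ combine into $uW_1W_2'uW_1'W_2$. So $G$ is such an intersection graph. As $G$ is bipartite, we can draw one class of chords inside the circle and the other outside, without intersections. Turning the chords into crossings gives a diagram with Lando graph $G$. By the last remark of \cite{GMS}, its components can be merged without changing the Lando graph. This gives a knot $K$.

Put $j=\kappa_-(K)$, so that $\underline j(K)\ge j+2$, and let $K_l$ be the sum of $l$ copies of $K$. Since $F$ is multiplicative, $\kappa_-(K_l)=l(j+1)-1$. Over any field, the lowest quantum degree of the reduced Khovanov cohomology is one more than that of the unreduced one, and reduced cohomology takes connected sums to tensor products (\cite{Pat}). Hence $\underline j(K_l)\ge l(j+3)-1$, and $d_-(K_l)\ge2l$ by Theorem~\ref{main}.
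\end{proof}

Both defects vanish for alternating knots, since a reduced alternating diagram and its mirror image have empty Lando graphs. So the following theorem shows that the Khovanov cohomology of a knot gives no upper bound at all on its defects.

\begin{theorem}\label{thin}
For every $N$ there is a hyperbolic knot with the same Khovanov cohomology as $4_1\#4_1$, in particular $H$-thin, for which $d_-\ge N$ and $d_+\ge N$.
\end{theorem}

\begin{proof}
Let $K_l$ be the Kanenobu knot having $2l$ and $-2l$ half twists in its two twist regions, so that $K_0=4_1\#4_1$. We use three known facts.
\begin{itemize}
\item The knots $K_l$ all have the same Khovanov cohomology (\cite{Wa}, \cite{GW}).
\item They are amphichiral, and hyperbolic for large $l$ (\cite{Ka1}, \cite{Ka2}).
\item For $l\ge1$ the polynomial $F_{K_l}(1,z)$ has top power $z^{4l+5}$ (\cite{Ka2}; see also \cite{QC}).
\end{itemize}
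By the first fact, $\underline j(K_l)=-9$. By the other two, $F_{K_l}$ contains a monomial $a^rz^{4l+5}$ with $r\ge0$. Theorem~\ref{main} gives $j_{\min}(D)\le-2l-\frac72$ for every diagram $D$ of $K_l$. Since $j_{\min}(D)$ is odd, it is at most $-2l-5$. Hence $d_+(K_l)=d_-(K_l)\ge2l-4$.
\end{proof}

\section{Families obtained by twisting}\label{families}

In this section we show that twisting makes $\kappa_+$ grow faster than $\overline j$. For a diagram $D$ of $L$ put
$$
h(D)=2\overline j(L)-3w(D).
$$
By \eqref{grading}, this number does not depend on the orientation. It is invariant under regular isotopy, and a curl changes it by $\pm3$. The enhanced states with a $B$-smoothing at a given crossing form a subcomplex, and the resulting long exact sequence gives
\begin{equation}\label{les}
h(D)\le\max\{h(D_A)-1,\ h(D_B)+1\}.
\end{equation}

Let $T$ be a tangle diagram with $m$ upper and $m$ lower ends, and let $\Delta_m^2$ be the positive full twist on $m$ strands. Write $D_k(T)$ for the braid-like closure of $T\Delta_m^{2k}$. The next proof resolves a full twist one crossing at a time, as Sto\v si\'c did for torus links in \cite{St}.

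\begin{proposition}\label{upper}
There is a constant $C$, depending on $T$, such that $h(D_k(T))\le6\lfloor m/2\rfloor k+C$ for all $k\ge0$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m\le1$ the diagram does not depend on $k$. Let $m\ge2$ and write $\Delta_m^2=\sigma_{i_1}\cdots\sigma_{i_N}$. Apply \eqref{les} successively to the crossings of the last full twist. Taking the $A$-smoothing every time leads to $D_{k-1}(T)$. If the first $B$-smoothing occurs at step $l$, we obtain the closure $B_l$ of
$$
T\,\Delta_m^{2(k-1)}\,e_{i_l}\,\sigma_{i_{l+1}}\cdots\sigma_{i_N}.
$$
Hence $h(D_k(T))\le\max\{h(D_{k-1}(T)),\ 1+\max_lh(B_l)\}$.

Pull the turnback of $e_{i_l}$ through the adjacent $k-1$ full twists. This leaves $k-1$ full twists on $m-2$ strands and creates $2(k-1)$ curls. Apart from these curls, $B_l$ is thus regularly isotopic to $D_{k-1}(T_l)$, where $T_l$ is a tangle with $m-2$ upper and lower ends that does not depend on $k$. By induction,
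$$
1+h(B_l)\le6\lfloor(m-2)/2\rfloor(k-1)+6(k-1)+C'=6\lfloor m/2\rfloor(k-1)+C',
$$
with $C'$ independent of $k$ and $l$. Induction on $k$ finishes the proof.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $T$ can be oriented so that all its ends point upwards. Then there is a constant $C$ such that, for all large $k$, the polynomial $\Lambda_{D_k(T)}$ has a monomial $a^rz^s$ with $s-3r\ge m(m-1)k-C$.
\end{proposition}

\begin{proof}
The Kauffman bracket of the closure of $T$ in an annulus is a polynomial of degree at most $m$ in the class $y$ of the core. Write it as $\sum_{l\le m}c_l(A)S_l(y)$, where the $S_l$ are the Chebyshev polynomials of the second kind. At $A=-1$ the bracket ignores crossing changes and is multiplicative over components. A component winding $d$ times then contributes a non-zero polynomial of degree $d$ in $y$. By hypothesis the winding numbers add up to $m$, so $c_m\ne0$.

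A full twist of the annulus multiplies $S_l$ by $(-1)^lA^{l(l+2)}$, and $S_l$ has non-zero value in the plane (\cite[Chapters 13 and 14]{Li}). Twisting the annulus inserts $\Delta_m^2$ together with $m$ positive curls. So the bracket of $D_k(T)$ has the form
$$
\sum_{l\le m}c_l'(A)\,\big((-1)^{l+m}A^{l(l+2)-3m}\big)^k,\qquad c_m'\ne0,
$$
with the $c_l'$ independent of $k$. For large $k$ the term $l=m$ dominates, and the top power of $A$ has exponent $m(m-1)k+C_1$ for a constant $C_1$. Hence $\Lambda_{D_k(T)}$ has a monomial $a^rz^s$ with
$$
3r+s\ge m(m-1)k+C_1 .
$$

Next we bound $r$. By Rudolph's inequality (\cite{Ru}; see \cite{Rut}), the exponent of $a$ in any monomial of $F_L$ is at most $-tb-1$, where $tb$ is the Thurston--Bennequin number of any Legendrian representative of $L$. Choose a front for the closure of $T$ in which the $m$ strands to be twisted are horizontal and parallel. Since they point in the same direction, positive full twists can be inserted there without creating cusps. This increases $tb$ by $m(m-1)k$, which is also the increase in the writhe from $D_0(T)$ to $D_k(T)$. Therefore $r\le C_2$ for a constant $C_2$. We conclude that
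$$
s-3r=(3r+s)-6r\ge m(m-1)k+C_1-6C_2 .
$$
\end{proof}

\begin{theorem}\label{twist}
Let $L$ be an oriented link meeting a disc transversely in $m$ points, all with the same sign. Let $L_k$ be obtained by adding $k$ positive full twists along the disc. Then there is a constant $C$ such that
$$
d_+(L_k)\ge\Big(\frac{m(m-1)}{2}-3\Big\lfloor\frac m2\Big\rfloor\Big)k-C\qquad\text{for all }k\ge0 .
$$
The coefficient of $k$ is positive for every $m\ge5$. For negative twists the same holds with $d_-$ in place of $d_+$.
\end{theorem}

\begin{proof}
The link $L_k$ has a diagram $D_k(T)$ with $T$ as in Proposition~\ref{lower}. Let $w_k$ be its writhe. For large $k$, Propositions~\ref{lower} and~\ref{upper} give
$$
2\kappa_+(L_k)\ge3w_k+m(m-1)k-C',\qquad 2\overline j(L_k)\le3w_k+6\lfloor m/2\rfloor k+C'
$$
for some constant $C'$. By Theorem~\ref{main}, $d_+(L_k)\ge\kappa_+(L_k)-\overline j(L_k)$. This proves the inequality for large $k$, and enlarging $C$ covers the remaining values. The last assertion follows by taking mirror images.
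\end{proof}

\begin{corollary}
Fix $m\ge5$. The defect $d_+$ of the positive torus link $T(m,q)$ tends to infinity with $q$. In particular, for all but finitely many $q$, no diagram of $T(m,q)$ attains the top degree of its Khovanov cohomology.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{twist} to each residue class of $q$ modulo $m$.
\end{proof}

\begin{remark}
Each full twist adds $m(m-1)$ crossings. So for large $m$ the defect in Theorem~\ref{twist} grows by almost one unit for every two crossings added. Theorem~\ref{main} gives an obstruction to zero defect, but not a characterization. In particular, Theorem~\ref{twist} says nothing about twisting along four or fewer strands, and we do not know whether $d_\pm(L)$ can be computed by an algorithm.
\end{remark}

\end{document}
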